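\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.9in]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\ga{\gamma}
\def\cQ{\mathcal{Q}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D relativistic Vlasov-Maxwell]{Long time behavior of the $3D$ relativistic Vlasov-Maxwell system: failure of dispersive decay for a single species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any $\ga<2/5$, we construct a global classical solution of the $3D$ one-species relativistic Vlasov-Maxwell system whose charge density and electric field are at least of size $t^{-2}$ and $t^{\ga-2}$ along a sequence of times. The initial distribution is $C^1$ and compactly supported. Thus the rates $t^{-3}$ and $t^{-2}$ and the modified scattering known for small data fail in general, although all particles repel each other. The solution keeps rebuilding an electrostatic trap around its own slowest particles. The main step is the construction of a self-consistent particle accelerator with almost optimal efficiency.
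\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A gas of identical charged particles, so rarefied that collisions play no role, moves in the electromagnetic field that it generates. With unit mass and charge, and with $c$ the speed of light, it obeys
\be\label{rvm}
(\textup{RVM})\qquad\left\{\begin{array}{l}
\p_tf+\hat v\cdot\nabla_xf+(E+c^{-1}\hat v\times B)\cdot\nabla_vf=0,\\
\p_tE=c\nabla\times B-\int\hat vf\,dv,\qquad \p_tB=-c\nabla\times E,\\
\nabla\cdot E=\rho:=\int f\,dv,\qquad\nabla\cdot B=0,
\end{array}\right.
\ee
where $x,v\in\R^3$, $f\geq0$ and $\hat v=v/\sqrt{1+|v|^2/c^2}$.

Small solutions are well understood. Glassey-Strauss \cite{GS2} proved global existence for compactly supported data. Wang \cite{W} and Bigorgne \cite{B1} removed the support assumptions and obtained, for $c=1$, the rates
\be\label{rates}
\rho(t,x)\lesssim t^{-3},\qquad |E(t,x)|+|B(t,x)|\lesssim t^{-1}(1+|t-|x||)^{-1},
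\ee
the latter author up to logarithms. Wei-Yang \cite{WY} allowed large fields. Bigorgne \cite{B2} and Pankavich-Ben-Artzi \cite{PB} proved modified scattering. In particular, $\int f\,dx$ converges uniformly to a bounded function. For large smooth data, global regularity was proved by Wang \cite{W2} under cylindrical symmetry, and recently in \cite{O} without symmetry for compactly supported $f_0$.

Much less is known about the long time behavior of large solutions. For one species, the sharp rates hold under spherical symmetry \cite{H,P1}. For the Vlasov-Poisson system without symmetry, the field energy decays \cite{IR,Pe}, and any bound $|E|\lesssim t^{-p}$ with $p>5/3$ implies the sharp rates and modified scattering \cite{P2}.

It is therefore natural to ask whether (\ref{rates}) holds for unrestricted data. This is the general expectation, see \cite[Section 1]{MPB}. The one-species case looks the most favorable, because the force is repulsive. The goal of this paper is to give a negative answer for classical solutions.

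\subsection{A self-similar trap}
Charge of density $t^{-2}$ bends the trajectories near it by an amount of order one. By Earnshaw's theorem its field is never focusing in all directions at once. A field whose focusing directions alternate can still be focusing on average. This is the principle of strong focusing \cite{CLS} and of the Paul trap \cite{Pa}.

At each time $t=\ka^k$ we let particles stream past a ball of radius $t^\ga$, so that they act as a \textit{lens} on the particles inside. Traced backward through all the lenses, the trapped particles come from a bounded set.

\subsection{The issue of rebuilding the trap}
Each lens must be made of particles that have left the trap, and it must be larger than the earlier lenses. Particles that have left only move away. So some of them have to be carried far out and then stopped by the others.

At distance $\la$ times the size of its source, an outgoing \textit{wind} is $\la$ times faster than its local velocity spread. By conservation of energy in the frame of the wind, stopping a unit of charge takes a wind of charge at least $\la^2$. A lens of radius $t^\ga$ has charge $t^{3\ga-2}$, so a lens $\la$ times larger is lighter by the factor $\la^{(2-3\ga)/\ga}$. This exceeds $\la^2$ when $\ga<2/5$. The cycle can thus be closed if the energy bound is almost attained.

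\subsection{The accelerator}
We attain it in three steps. First, slow particles focus on a line one after another. Their potential moves along the line, and it confines and pushes a cold beam. This gives an approximate solution to any order in $1/\la$. Second, if the beam is very light, the approximate solution is stable and yields an exact one. Third, for the heavy beam we do not prove stability. We use many tiny copies of the light accelerator to shoot streams of particles that cancel the error.

Steering particles with harmonic potentials is familiar from the control theory of Vlasov equations \cite{GH}. Hollow streams with a prescribed quadratic potential also appear in \cite{N}, in a study of nonuniqueness. Here every control is part of the solution.

\subsection{The main result of this paper}

\begin{theorem}\label{main}
Let $c=1$, $\ga\in(3/8,2/5)$ and $\epsilon_0>0$. There are initial data $0\leq f_0\in C^1_c(\R^6)$ and $E_0,B_0\in C^1\cap L^2(\R^3)$ with
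\[
\|f_0\|_{C^1}+\iint\sqrt{1+|v|^2}\,f_0\,dx\,dv\leq\epsilon_0,
\]
for which \textup{(\ref{rvm})} has a global $C^1$ solution with uniformly bounded momenta and
\be\label{fail}
\limsup_{t\to\infty}\,t^2\|\rho(t)\|_{L^\infty}>0,\qquad \limsup_{t\to\infty}\,t^{2-\ga}\sup_{|x|\leq t/2}|E(t,x)|>0.
\ee
Moreover, $\int f(t,x,v)\,dx$ converges weakly to a measure that is not an $L^2$ function.
\end{theorem}

\begin{remark}
The support of $f_0$ is large, so there is no conflict with the small data theorems. Our data are only shown to be $C^1$. The question remains open for $C^\infty$ data.
\end{remark}

The remaining sections are arranged as follows.
\begin{itemize}
\item In section \ref{prelim}, we fix notation and record estimates for the fields.
\item In section \ref{setup}, we set up the construction and prove Theorem \ref{main} from two propositions.
\item In section \ref{gen}, we prove the proposition that closes the cycle.
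\item In section \ref{acc}, we construct the accelerator, assuming a key lemma. This lemma is proved in section \ref{key}.
\end{itemize}

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the large parameters $\la,\ka,c$, and $A\sim B$ if $A\lesssim B\lesssim A$. The symbol $o(1)$ refers to $\la\to\infty$. In $\la^C$, the exponent may change from line to line and depends only on the exponents already chosen. Let $x_\perp=(x_1,x_2)$ and $\langle x\rangle=\sqrt{1+|x|^2}$.

We fix smooth cutoffs $\zeta,\zeta_1\geq0$. The first equals $1$ on $[0,1]$ and vanishes beyond $3/2$. The second equals $1$ on $[1,2]$ and is supported in $[3/4,3]$.

The system (\ref{rvm}) is invariant if lengths are multiplied by $L$, velocities and $c$ by $P$, times by $L/P$ and charges by $LP^2$. So is the Vlasov-Poisson system, in which the force is the Coulomb field $E[f]:=-\nabla(-\Delta)^{-1}\rho$.

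\begin{lemma}\label{coulomb}
We have $|E[f]|\lesssim\|\rho\|_{L^1}^{1/3}\|\rho\|_{L^\infty}^{2/3}$ and, for any $\theta>0$,
\be\label{loglip}
|\nabla E[f](x)|\lesssim\theta\|\nabla\rho\|_{L^\infty}+|\rho(x)|+\int_{|y|>\theta}|\rho(x+y)|\,|y|^{-3}dy.
\ee
Suppose $\rho,\rho'\leq\rho_0$ are supported in a ball of radius $R$, and are the images of one measure under two maps that differ by at most $\delta$. Then their fields differ by $\lesssim\rho_0\,\delta\log(2+R/\delta)$.
\end{lemma}
\begin{proof}
These follow by splitting the Coulomb integral, at $|y|=3\delta$ for the last one.
\end{proof}

\begin{lemma}\label{retarded}
Let $f\geq0$ be Lipschitz, compactly supported at each time in $\{|v|\leq c\}$, and transported by $\dot x=\hat v$, $\dot v=K$, where $\nabla_v\cdot K=0$. Its retarded Maxwell field $F[f]=(E,B)$ is
\be\label{gs}
F[f](t,x)=\iint k_1\Big(\frac y{|y|},\frac vc\Big)f\,\frac{dv\,dy}{|y|^2}+\frac1{c^2}\iint k_2\Big(\frac y{|y|},\frac vc\Big)Kf\,\frac{dv\,dy}{|y|}.
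\ee
The integrands are evaluated at $(t-|y|/c,x+y,v)$, the kernels are smooth, and $k_1(\cdot,0)$ gives the Coulomb field. Let $\p=(\nabla_x,c^{-1}\p_t)$.

\textup{(i)} If $K$ is the Lorentz force of a field $F'$, then for any $\theta>0$,
\[
|\p F[f]|\lesssim\theta\sup\int|\p f|\,dv+\sup\rho+\int_{|y|>\theta}\frac{\rho\,dy}{|y|^3}+\frac1{c^2}\int\rho\Big(\frac{|F'|}{|y|^2}+\frac{|\p F'|+c^{-2}|F'|^2}{|y|}\Big)dy.
\]

\textup{(ii)} Suppose that, between the retarded times and $t$, the radius of the support of $f$ and the $W^{1,\infty}_{x,v}$ norm of $K$ on it are at most $A\geq1$. Then $F[f]-(E[f],0)$, its gradient, and $c^{-1}\p_tF[f]$ are $O(c^{-1}A^C\|f\|_{W^{1,\infty}})$.
\end{lemma}
\begin{proof}
Formula (\ref{gs}) and (i) come from the representations of the field and of its derivatives in \cite{GS1}. For (ii), put $\nabla_x$ on $f$ and $Kf$ in (\ref{gs}). Every term has a factor $1/c$, except the Coulomb kernel acting on $\nabla\rho(t-|y|/c,x+y)$. Subtract $\nabla\rho(t,x+y)$ from it and integrate by parts in $y$. What remains is at most $Cc^{-1}\int|y|^{-2}\sup_t|\p_t\rho|\,dy$. The time derivative is given by Maxwell's equations.
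\end{proof}

\begin{definition}
A \textit{sheet} is a family of trajectories $(X,\mathsf V)(t;a)$, $a\in\R^3$, carrying the charge $n(a)da$. It is \textit{coherent at age} $\tau\neq0$ if, for all labels $a,a'$ in the support of $n$,
\[
\big|\tau^{-1}(X(a)-X(a'))-(a-a')\big|+\big|\mathsf V(a)-\mathsf V(a')-(a-a')\big|\leq o(1)|a-a'|.
\]
A \textit{cloud} is a superposition of uniformly coherent sheets. Its \textit{intensity} is the integral of $\sup n$ over the sheets.
\end{definition}

\begin{lemma}\label{cloud}
A cloud of intensity $\mathcal I$ has density $\lesssim\mathcal I|\tau|^{-3}$. It remains a cloud as $|\tau|$ increases, as long as $\int|\tau||\nabla E|\,d\tau=o(1)$ along convex combinations of two trajectories of a sheet.
\end{lemma}
\begin{proof}
The first claim is a change of variables. For the second, apply Gronwall's inequality to the difference of two trajectories.
\end{proof}

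All exact solutions below come from the Schauder-Tychonoff theorem, in the same way. The unknowns are the fields of the various components, together with some parameters. They are subject to inequalities that bound them and their gradients, and that define a closed convex set. We transport smooth data by these fields, compute the new fields, and show that they satisfy the same inequalities. The map is continuous for locally uniform convergence, because the fields are Lipschitz. Its image is precompact, because the new fields are locally uniformly Lipschitz in $(t,x)$. So only the inequalities need to be checked.

We say that a solution exists \textit{robustly} for a class of perturbations if the perturbation enters such a scheme as a continuous parameter, and the stated bounds hold for all values of the unknowns. These unknowns can then be added to those of a larger scheme.

\section{Set-up of the construction}\label{setup}

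\subsection{The accelerator}
Let $0<\epsilon<1/100$ and $\La=\la^\epsilon$. A \textit{slow cloud} is a cloud with speeds at most $\La^3$ and intensity at most $\la^2\La^6$.

\begin{proposition}\label{accel}
There is a power $V\geq\la^{10}$ of $\la$ with the following property. For every sufficiently large power $T$ of $\la$, there is $C_0$ such that, for large $\la$, the equation
\[
\p_tf+v\cdot\nabla_xf+E[f]\cdot\nabla_vf+\cF\cdot\nabla_{x,v}f=0,\qquad|t|\leq T,
\]
has robustly a solution $f\geq0$, for all divergence free $\cF(t,x,v)$ with $|\cF|+|\nabla\cF|\leq\la^{-C_0}$ on $\{|x|\leq2VT,\ |v|\leq2V\}$. It is supported in this set, $\|f\|_{W^{1,\infty}}\leq\la^{C_0}$, and the following hold with age $\tau=t$.
\begin{enumerate}
\item[(i)] At $t=-T$, $f$ is a slow cloud.
\item[(ii)] At $t=T$, $f$ is the sum of a slow cloud and two more clouds. The \textit{beam} has charge $1$, intensity $\lesssim u^{-3}$ and velocities $U_+e_3+O(u)$. Here $U_+\sim\la$ and $u\sim\La^{1/4}\la^{-3/4}$ do not depend on $\cF$. The \textit{dust} has intensity at most $V^{-100}$, speeds $V+O(1)$, and velocity spread $O(1)$ on each sheet.
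\end{enumerate}
\end{proposition}
\begin{proof}
See section \ref{acc}.
\end{proof}

\subsection{The ideal trap}
Fix $\alpha\in(1/2,4\ga-1)$, and note that $\alpha+\ga<1$. Let $\ka$ be large. In \textit{units of order} $k$, the unit of time is $\ka^k$ and the unit of length is $\ka^{\ga k}$.

Fix $0\neq g\in C_c^\infty(1,2)$. On $[1,\ka]$, solve $\ddot a=-\frac23\mu\dot g^2a$ with $a(1)=1$ and $\dot a(1)=s$. We want $a(\ka)=\ka^\alpha$ and $\dot a(\ka)=\ka^{\alpha-1}s$. As $\ka\to\infty$, these conditions become $s=1$ and $\dot a(2)=0$. By Sturm comparison, $\dot a(2)/a(2)$ has negative derivative in $\mu$, and it decreases to $-\infty$ while $a$ stays positive. So the implicit function theorem gives a solution $(\mu,s)$, which converges as $\ka\to\infty$. Put
\[
a^+=a\,\diag(e^{\sqrt\mu g},e^{-\sqrt\mu g},1),\qquad a^+(\ka t)=\ka^\alpha a^+(t),\qquad\cQ=\ddot a^+(a^+)^{-1},\qquad a^-=a^+\int_t^\infty(a^+)^{-2}.
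\]
The matrix $\cQ$ is trace free, bounded on $[1,2]$, and supported in the intervals $(\ka^k,2\ka^k)$. Both $a^\pm$ solve $\ddot Y=\cQ Y$, their Wronskian is $1$, and $a^-(\ka t)=\ka^{1-\alpha}a^-(t)$. Since they are affine on $[2,\ka]$, their entries satisfy
\be\label{apm}
a^+\lesssim t^\alpha,\qquad\ka^{-1}(\ka t)^{1-\alpha}\lesssim a^-\lesssim(\ka t)^{1-\alpha},\qquad|\dot a^\pm|\lesssim a^\pm/t,
\ee
\be\label{at2}
a^+\sim1,\quad\dot a^+\sim\ka^{\alpha-1},\quad a^-\sim\ka^{1-\alpha},\quad\dot a^-\sim\ka^{1-2\alpha}\qquad\text{at }t=2.
\ee

Next we produce the field $\cQ(t)x$ with free particles of large speed $\sim d$. Let $n$ be the uniform probability density on $d\leq|v|\leq2d$. Write $x=y+(t-s)v$ with $y\perp v$. Let $\Pi_v$ be the orthogonal projection onto trace free symmetric forms on $v^\perp$. Define the \textit{ideal lens}
\[
f^L=n(v)\Big[\tfrac54\Delta_y\big(\zeta(|y|/2)\;y\cdot\Pi_v\cQ(s)y\big)+A\,\varpi(s)\,\zeta_1(|y|/2)\Big],\qquad1<s<2.
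\]
Here $0\leq\varpi\in C_c^\infty(1,2)$ equals $1$ on the support of $g$, and $A$ is so large that $f^L\geq0$. The lens has charge $\sim d$ and density $\lesssim\langle x\rangle^{-2}$. Its lines pass at distance between $3/2$ and $6$ from the origin.

For each $v$, the bracket is a hollow tube that varies on the scale $d$ along its axis. In the hole, its field is that of the planar problem up to $O(d^{-1}\log d)$, and the radial term does not contribute to the planar field. The average of $\Pi_v$ on trace free forms is $2/5$. Hence
\be\label{lens}
E[f^L]=\cQ(t)x+O(d^{-1}\log d)\quad\text{in }C^1(|x|\leq1),\qquad1/2\leq t\leq3.
\ee

\subsection{The generations}
Choose an integer $m$ with $(2-5\ga)m\geq300$ and $(11\ga/4-1)m\geq300$. Choose $d_0\in(40,41)$ with $d_0+\frac12\notin(1-\ga)\Z$ and $d_0+\frac12+\ga m\notin\Z$. Set
\[
d=\ka^{d_0},\qquad D=d\ka^{\ga m},\qquad W=\ka^{-1/2},\qquad t_*=D/W,\qquad\la=\ka^{10}D,\qquad P=W/\la,
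\]
and take $\epsilon$ so small that $\La^{100}\leq\ka$.

Generation $0$ leaves the trap at time $2$ with speed $\sim W$. At time $t_*$ and distance $\sim D$, it fires beams that later form the lens of order $m$. The charge $M\sim d\ka^{(3\ga-2)m}$ of this lens and the spread of the beams satisfy
\be\label{budget}
\la^2M\leq\ka^{-150},\qquad uP\ka^{(1-\ga)m}\leq\ka^{-100}.
\ee

In units of order $m$, describe a line by its positions $(x,x')$ at the firing time and at time $3$. In these coordinates $f^L$ has density $\lesssim d^{-3}$, and $d/2\leq|x|,|x'|\leq5d$ on its support. Cut it into cubes of side $h$, a small power of $\la$, and discard the cubes of charge less than $h^7$. Choose a point $(x_j,x_j')$ in each remaining cube, so that the $x_j$ are $\gtrsim h^2/d$ apart. Let $m_j$ be the charge of the cube. In units of order $0$,
\be\label{count}
\sum_{|x_j-x|\leq r}m_j\lesssim M(r/D)^3\quad\text{for }r\geq\la h,\qquad\sum_{i\neq j}m_i|x_i-x_j|^{-3}\lesssim\la^C,
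\ee
with $C$ independent of $h$.

Let $\tau=t-t_*$, and let $\tau_0$ be a small power of $\la$. The \textit{firing zone} is $\{|\tau|\leq\tau_0,\ D/4\leq|x|\leq8D\}$. Given the total field $F$, consider its trajectories with the force switched off for $|\tau|\leq\tau_0$. The \textit{wind guide} $j$ goes from $(2,0)$ to $(t_*,x_j)$. The \textit{beam guide} $j$ goes from $(t_*,x_j)$ to $(3\ka^m,x_j')$. Let $w_j$ and $w_j'$ be their momenta at $t_*$.

At $(t_*,x_j)$ we place a copy of the accelerator, in the Galilean frame of velocity $w_j$. We rotate it so that $e_3$ points along $w_j'-w_j$. Its unit of velocity is $P_j=|w_j'-w_j|/U_+$, and its unit of length is $L_j=m_j/P_j^2$. It occupies the times $|\tau|\leq\tau_j:=TL_j/P_j$. Before and after, we transport it by $F$.

Generation $0$ is the sum of these copies. For $n\geq0$, generation $n$ is defined in the same way in units of order $n$, and is denoted by $f_n$. Let $F_j$ denote the retarded field of a copy.

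To start the process, we add to the sum of all the $F_j$ the external fields $\cQ(t)x\,\zeta(|x|)$, $1<t<2$, in units of order $0,\dots,m-1$. The result is $F$. We also switch the force off smoothly between $t=1$ and $t=1/2$, so that particles are free in the past.

\subsection{The bootstrap assumptions}
We impose the following for $t\geq1/4$ and $|x|\leq Vt$.
\begin{enumerate}
\item[(B1)] Outside the firing zones, $|F|\leq\ka^{-30}t^{\ga-2}$ and $|\p F|\leq\ka^{-30}t^{-2}$. In the \textit{lens windows}, that is for $1/2\leq t\leq3$ in units of some order $k\geq0$, we add $\ka^{1/100}\langle x\rangle^{-1}$ and $\ka^{1/100}\langle x\rangle^{-2}$ to these bounds.
\item[(B2)] In a lens window and in its units, $F-(\cQ x,0)$ and its gradient are at most $\ka^{-20}$ on the \textit{core} $|x|\leq1$.
\item[(B3)] In a firing zone and in its units, $|F-F_j|+|\nabla(F-F_j)|\leq\la^{C_1}$ for $|x-x_j|\leq V\max(|\tau|,\tau_j)$. For $|\tau|\geq\tau_j$, $|F_j|+|\tau||\nabla F_j|\leq\la^{C_1}m_j\tau^{-2}$. For $|\tau|\leq\tau_j$, the difference between $F_j$ and the Coulomb field of the copy, which we treat as a separate unknown, is at most $c^{-1/2}$ in $W^{1,\infty}_x$.
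\end{enumerate}
We choose $C_1$ first, then $T$ and $\tau_0$, then $h$. Then we take $\ka$ large, and finally $c$ large.

\begin{proposition}\label{closure}
Under \textup{(B1)--(B3)}, the generations are well defined and supported in $|x|\leq Vt$, and their fields satisfy \textup{(B1)--(B3)}. Let $\sigma=(4\ga-1-\alpha)/2$. For $1/4\leq t\leq\ka^n$, in the units where time is $t$ and length is $t^\ga$,
\be\label{small}
\|f_n(t)\|_{W^{1,\infty}}\leq\la^C(t\ka^{-n})^\sigma,\qquad\operatorname{supp}f_n(t)\subset\{|x|+|v|\leq\ka\}.
\ee
The momenta are uniformly bounded. Those of generation $n$ converge, as $t\to\infty$, to limits of size at most $V\ka^{(\ga-1)n}$.
\end{proposition}
\begin{proof}
See section \ref{gen}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Propositions \ref{accel} and \ref{closure} give a fixed point. By (\ref{small}), $f=\sum f_n$ is Lipschitz and compactly supported at each time. For $t\geq3\ka^{m-1}$ there is no external field, so $f$ and its retarded field solve (\ref{rvm}).

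The representation behind Lemma \ref{retarded}(i) is a linear Volterra equation for $\p F$ with continuous coefficients and source. Hence $F\in C^1$. Then each $f_n$ is $C^1$, and so is $f$ by (\ref{small}). Since the particles are free in the past, (\ref{gs}) gives $F=O(|x|^{-2})$ at spatial infinity.

Take $k\geq m$, and use units of order $k$ at a time when $|\cQ|\gtrsim1$. By (B2), $|E|\gtrsim1$ somewhere in the core. The particles of this lens are within $o(1)$ of those of $f^L$ (see subsection \ref{fields}), so the ball $|x|\leq10$ has charge $\gtrsim1$. This gives (\ref{fail}).

Since the momenta converge, $\int f\,dx$ converges weakly. The limit gives charge at least $\frac12M\ka^{(3\ga-2)n}$ to the ball of radius $r=V\ka^{(\ga-1)n}$. An $L^2$ function would give $O(r^{3/2})$. For large $n$ this is impossible, because $\ga>1/3$.

Finally, move the origin of time to $3\ka^{m-1}$, and rescale with $P=1/c$ and $L=c^{3/2}$. The speed of light becomes $1$. Our bounds are uniform in $c$, so $\|f_0\|_{C^1}=O(c^{-1})$ and the charge is $O(c^{-1/2})$. Both are small for large $c$. \qed

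\section{Estimates for one generation}\label{gen}

We prove Proposition \ref{closure}. We work in the units of the generation considered, and give it the index $0$. The speed of light in these units is at least $c$.

The magnetic force and $\hat v-v$ add relative errors $O(\la^C/c)$, per unit of logarithmic time, to the differential inequalities below. Since $c$ is chosen last, these are smaller than the errors already present, and we omit them. Our bounds along a curve use only its rough location. They therefore also hold along convex combinations of neighboring trajectories.

\subsection{The guides}
Consider a curve that leaves the origin at time $2$ with speed $\sim W$. In the window of order $k\geq1$, its distance from the origin is $\sim\ka^{k(1-\ga)-1/2}\geq\ka^{1/10}$ in the units of that window. By (B1) and (B2), outside the firing zones,
\be\label{wind}
\int_2^\infty|F|\,dt=o(W),\qquad\int_2^{\la^C}t|\nabla F|\,dt=o(1),\qquad\int_2^\infty|\nabla F|\,dt\lesssim\ka^{-1}.
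\ee
So for $t\leq\la^C$ the map from the initial velocity to $X(t)/(t-2)$ is a small Lipschitz perturbation of the identity. The wind guides therefore exist and depend continuously on $F$, and $|w_j|\sim W$.

Next use units of order $m$, and consider a curve close to a line of $f^L$. It crosses the window of order $m$ with speed $\sim d$. In any other window it is at distance $\gtrsim d$, in the units of that window. Hence, integrating from the firing time,
\be\label{beam}
\int^\infty\min(t,1)|F|\,dt+\int^{\la^C}t|\nabla F|\,dt\leq\ka^{-29}.
\ee
By contraction, each $(x,x')$ determines a beam guide. It stays within $C\ka^{-29}\max(t,1)$ of its line. In units of order $0$ we have $|w_j'|\lesssim d\ka^{(\ga-1)m}+t_*^{\ga-1}=o(W)$. Thus $P_j\sim P$.

We check that no other generation $n$ meets the firing zone of generation $0$. At time $t_*$, its particles are at the following distances.
\begin{itemize}
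\item Trapped particles are within $\ka t_*^\ga=o(D)$, by subsection \ref{past}.
\item Slow clouds are at $\sim D\ka^{(\ga-1)n}$.
\item Beams exist only for $n<0$. They are within $CD\ka^{\ga n}$ until their lens window ends, and at $\sim D\ka^{d_0+1/2-(1-\ga)(m+n)}$ afterwards.
\item Dust exists only for $n<0$, and is far beyond $D$.
\end{itemize}
By the choice of $d_0$, none of these is comparable to $D$. By the same choice, $t_*$ is not comparable to any $\ka^k$. So the dust overtakes the wind before the next window, and the first two bounds in (\ref{wind}) hold for it after $t_*$.

\subsection{The firing}
In the frame and units of copy $j$, (\ref{rvm}) takes the form in Proposition \ref{accel}. The perturbation $\cF$ collects $F-F_j$, the non-Coulomb part of $F_j$, and $\hat v-v$. It is divergence free. Since $L_j\leq\la^Ch^6$, (B3) makes it admissible for small $h$ and large $c$.

On $\tau_j\leq|\tau|\leq\tau_0$, (B3) gives
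\[
\int|\tau||\nabla F|\,d\tau+\frac1{uP}\int|F|\,d\tau\leq\la^C(T^{-1}+\tau_0)=o(1).
\]
We take $h$ so small that $V\tau_j$ is negligible compared with $uP\tau_0$ and with the distances $|x_i-x_j|$.

By (\ref{wind}), (\ref{beam}) and Lemma \ref{cloud}, all clouds remain clouds for $2\leq t\leq\la^C$. For $|\tau|\geq\tau_0$, the slow cloud is within $C\La^3P|\tau|$ of its guide. The beam is within $CuP\tau$ of its guide, and the dust is within $V\tau$ of $x_j$.

\subsection{The past}\label{past}
Since $Pt_*=\ka^{-10}$, every particle has $|X(2)|\leq\ka^{-9}$ and $|\dot X(2)|\lesssim W$. As long as it is in the core during the lens windows, $\ddot X=\cQ X+O(\ka^{-20}t^{\ga-2})$. By (\ref{apm}), the Green function is $\lesssim\ka\,t^{1-\alpha}s^\alpha$ for $t\leq s$. Hence
\[
|X|+t|\dot X|\lesssim W(\ka t)^{1-\alpha}+\ka^{-19}t^\ga,\qquad t\leq2.
\]
For $t\leq3/\ka$ this is $\lesssim\ka^{\ga-1/2}t^\ga$. On $[1/2,2]$ we have directly $|X|\lesssim W$. So the particle stays in all the cores.

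The difference of two trajectories solves $\ddot Y=(\cQ+O(\ka^{-20}t^{-2}))Y$. Gronwall's inequality gives
\[
|Y(2)|+|\dot Y(2)|\lesssim\ka\,t^{-\alpha-C\ka^{-19}}\big(|Y(t)|+t|\dot Y(t)|\big).
\]
At time $2$ the Lipschitz norm of the generation is at most $\la^C$. In the units of (\ref{small}), the distribution is multiplied by $t^{3\ga-1}$ and lengths are measured in $t^\ga$. So its Lipschitz norm is at most $\la^Ct^{4\ga-1-\alpha-C\ka^{-19}}$. This proves (\ref{small}).

Now let the two trajectories lie on one sheet. By (\ref{wind}), $|Y(2)|\sim\ka^{-10}|a-a'|$ and $|\dot Y(2)|\lesssim\ka^{-1}|Y(2)|$. Write $(Y,\dot Y)=(a^+,\dot a^+)p+(a^-,\dot a^-)q$. By (\ref{at2}), at time $2$,
\[
|q|\sim\ka^{\alpha-1}|Y|,\qquad|a^+p|\lesssim\ka^{1-2\alpha}|a^-q|.
\]
The ratio $a^+/a^-$ decreases backward in time. On $\la^{-C}\leq t\leq2$, the error term changes $q$ by a relative amount $O(\ka^{-19}\log\la)$, and keeps $a^+p=o(|a^-q|)$. Therefore
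\be\label{nocaustic}
|Y(t)|\gtrsim\ka^{-11}t^{1-\alpha}|a-a'|,\qquad\la^{-C}\leq t\leq2.
\ee

\subsection{The densities}
Let $\la^{-C}\leq t\leq\la^C$ and $|\tau|\geq\tau_0$.

\textit{Slow clouds and dust.} For $t\leq3$, (\ref{nocaustic}) gives $\rho\lesssim\la^2\La^6M\ka^{33}t^{3\alpha-3}$. For $t\geq3$, slow cloud $j$ has density $\lesssim\la^2\La^6m_j(P|\tau|)^{-3}$. The wind guides are bi-Lipschitz images of the $x_j$, with ratio $t/t_*$. So (\ref{count}) gives $\rho\lesssim\la^2\La^{15}M(Wt)^{-3}$. The same count bounds the density of the dust by $V^{-80}t^{-3}$. By (\ref{budget}), these components together have
\be\label{rhow}
\rho\leq\ka^{-110}\min(t^{3\alpha-3},t^{-3}),\qquad\|\rho\|_{L^1}\leq\ka^{-140}.
\ee

\textit{Beams.} Use units of order $m$. Beam $j$ has radius $\lesssim r$ and density $\lesssim m_jr^{-3}$, where $r\leq\ka^{-100}t$ by (\ref{budget}). For small $h$, all guides issued from one cube stay within $r$ of each other. So it suffices to bound the density of the continuous family of guides, which carries the charge $\lesssim d^{-3}dx\,dx'$.

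Let $t\geq1/2$. For fixed $x$, the map $x'\mapsto X(t)$ expands distances by a factor $\gtrsim t$. Moreover $X(t)$ is within $Ct$ of the line $\R x$. So the points $x$ that can reach a given point $z$ have measure $\lesssim d^3\min(1,t^2|z|^{-2})$. For $t\leq1/2$ we exchange the roles of $x$ and $x'$. Since $|X(t)|\gtrsim d\max(t,1)$ outside $[1/2,3]$,
\be\label{rhob}
\rho\lesssim\langle x\rangle^{-2}\quad\text{for }t\in[1/2,3],\qquad\rho\lesssim d^{-2}\max(t,1)^{-3}\quad\text{otherwise}.
\ee
The total charge is $\lesssim d$.

\subsection{The fields}\label{fields}
In the region of (B1), retarded times are comparable to $t$. We split time at two powers $t_{\rm early}<t_{\rm late}$ of $\la$.

\textit{Late times.} For $t\geq t_{\rm late}$, we have $|\nabla F|\leq\ka^{-29}t^{-2}$ on the generation. So the cone $|t\dot Y-Y|\leq|Y|/10$ is invariant, and distances on a sheet grow at least like $t^{9/10}$. Hence $\rho\leq\la^Ct^{-27/10}$, with $C$ independent of $h$ and $t_{\rm late}$. The Lipschitz norm of the distribution grows polynomially. By (\ref{gs}), Lemma \ref{retarded}(i) and (B1), the field of the generation is $\lesssim\la^Ct^{-9/5}$, and its derivative is $\lesssim\la^Ct^{-5/2}$. We choose $t_{\rm late}$, before $h$, so that these are at most $\ka^{-100}t^{-1/10}$ times the bounds in (B1).

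\textit{Early times.} For $t\leq t_{\rm early}$, (\ref{small}) and Lemma \ref{retarded}(ii) give at most $\ka^{-100}t^{\sigma/2}$ times the bounds in (B1), if $t_{\rm early}$ is small enough. In both ranges the sum over generations is geometric.

\textit{Intermediate times.} At a given time, only $O(1)$ generations are in this range. By Lemma \ref{retarded}(ii), their fields are Coulomb fields up to $\la^C/c$. This gives the last part of (B3). All Lipschitz norms are at most $\la^C$, so (\ref{loglip}) loses only a factor $\log\la$.

By (\ref{rhow}), slow clouds and dust give $|E|\leq\ka^{-100}t^{\ga-2}$ and $|\nabla E|\leq\ka^{-100}t^{-2}$. By (\ref{rhob}), in units of order $m$, the beams give $|\nabla^iE|\lesssim\langle x\rangle^{-1-i}\log\la$ in their window. At other times they give $|\nabla^iE|\lesssim d^{-1-i}\max(t,1)^{-2-i}\log\la$, for $i=0,1$. For $|\tau|\leq\tau_0$, the field outside the firing zone comes from a charge at most $\ka^{-140}$ at distance $\gtrsim D$. This proves (B1).

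In the lens window, each beam particle is within $\ka^{-28}$ of the particles of $f^L$ that it replaces. The discarded charge is at most $\la^Ch$. None of these particles comes within $1/4$ of the core. So (\ref{lens}) gives (B2).

In the firing zone, for $|\tau|\geq\tau_j$, copy $j$ has density at most $\la^Cm_j|\tau|^{-3}$ by Lemma \ref{cloud}. Here $C$ is independent of $T$, $\tau_0$ and $h$. This gives the bound for $F_j$ in (B3). On the ball in (B3), another copy $i$ is either at distance $\gtrsim|x_i-x_j|$, or has age $\gtrsim|x_i-x_j|/V$. In both cases it contributes at most $\la^Cm_i|x_i-x_j|^{-3}$. By (\ref{count}), (B3) holds if $C_1$ is large.

Finally, (\ref{wind}) and (\ref{beam}) show that the momenta converge and obey the stated bounds. \qed

\section{Construction of the accelerator}\label{acc}

From now on only the Vlasov-Poisson system is involved, and the letters of sections \ref{setup} and \ref{gen} may be reused.

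\subsection{The geometry}
Let $\mathsf b$ be smooth and nondecreasing, equal to $1$ for $s\leq0$ and to $s^{2/3}$ for $s\geq2$. Define
\[
b(t)=\La^4\,\mathsf b\big(\La^{-6}(t-\la\La^8)\big),\quad\dot U=b^{-2},\quad U(0)=\La^2,\quad\dot Z=U,\quad Z(0)=0,\quad\ell=\frac bU,\quad\Phi=\frac\La b\leq\La^{-3}.
\]
The beam will have center $Ze_3$, length $b$ and radius $\ell$. It is first accelerated at fixed length, and then cooled by stretching. For $q\in\{U,b,\ell\}$,
\be\label{slow}
|q^{(k)}|\lesssim q\,(\La^{-2}b^{-1/2}\ell^{-1})^k.
\ee
Let $I=[0,t_+]$, where $b(t_+)\sim\la^{3/2}$ and $\int_I\sqrt\Phi/\ell\in2\pi\Z$. Then $t_+\sim\la^{9/4}$ and $U_+:=U(t_+)\sim\la$. Let $u_-$ and $u_+=u$ be the values of $\La^{1/4}b^{-1/2}$ at the two ends of $I$.

Choose times $t_{n+1}=t_n+\ell(t_n)$ that cover $I$ and continue for $\La^{1/2}$ steps beyond each end. A subscript $n$ denotes the value at $t_n$. The number of these times is $\lesssim\int_IU/b\lesssim\la^2\La^4$. \textit{Packet} $n$ will have charge $\sim\La$, and will focus near $Z_ne_3$ at time $t_n$. Its \textit{frame} and its \textit{slab} are
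\[
A_n(t)=\diag(A_n^\perp,A_n^\perp,A_n^\parallel):=\diag(\ell_n,\ell_n,b_n)+|t-t_n|\,\mathrm{Id},\qquad S_n(t)=\{|x_3-Z_n|\leq20A_n^\parallel\}.
\]
On $I$ the frame of the beam is $A_B=\diag(\ell,\ell,b)$. Outside $I$ we freeze it and add $u_\pm\operatorname{dist}(t,I)\,\mathrm{Id}$, and the center of the beam moves with constant velocity. Two of these bodies are \textit{near} if their centers are within $100$ times the larger $A^\parallel$. Otherwise they are \textit{far}.

\begin{lemma}\label{geom}
Near bodies have comparable frames. At most $C\La^{-4}A_n^\parallel$ packets are near packet $n$, and
\be\label{far}
\sum_{n'\ \mathrm{far}}\frac{\La}{|Z_{n'}-Z_n|^2}\lesssim\frac{\La^{-3}}{A_n^\parallel},\qquad\sum_{|Z_n-Z(t)|\geq rb}\frac\La{|Z_n-Z(t)|^2}\lesssim\frac\Phi{rb}\quad(t\in I,\ 1\leq r\leq\La).
\ee
\end{lemma}
\begin{proof}
Let $n$ be the larger of two near packets. If $|t-t_n|\leq b_n$, they are $O(1)$ steps apart. Otherwise their focusing times differ by $\lesssim\La^{-2}|t-t_n|$, and both frames are $\sim|t-t_n|\,\mathrm{Id}$. The beam behaves like a packet of age zero until $2\La^{1/2}$ steps beyond $I$. After that it is far from all packets.

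The count and the first sum follow from $Z_{n+1}-Z_n\sim b_n\geq\La^4$. So does the second sum if $t\leq\la\La^8$. For later $t$, the spacing is $\sim b$ up to a distance $\sim\la b^{3/2}$. The rest of the sum is $\lesssim\La^{-3}\la^{-1}b^{-3/2}\lesssim b^{-2}$.
\end{proof}

Let $T_1=\la^{10}$, $R=\la^{12}$ and $\Omega=[-T_1,T_1]\times B_R$. We allow an external potential $\Theta$ on $\Omega$ with
\be\label{theta}
|\p_t^k\nabla^\beta\nabla\Theta|\leq C_{k\beta}\,\theta\,\ell^{-k}T_1^{-|\beta|},\qquad\theta\leq\la^{-20}.
\ee
Here and below, time derivatives are required only for $t\in I$.

\begin{lemma}[Key lemma]\label{approx}
Let $K\geq1$ and $0<\eta\leq1$. There are a Coulomb field $E^\Theta$ and nonnegative $\bar f_n$, $\bar f_B$, transported by $\bar E=E^\Theta-\nabla\Theta$ from smooth data at the times $t_n$ and $0$. They depend continuously on $\Theta$, and the following hold with $C$ independent of $K$ and $\eta$.
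\begin{enumerate}
\item[(a)] With $\bar f=\bar f_B+\sum\bar f_n$, we have $\|E^\Theta-E[\bar f]\|_{C^1}\lesssim\la^{-K}$.
\item[(b)] $\bar f_n$ lies in the inner half of $S_n$, and has charge $\lesssim\La$ and density $\lesssim\La/\det A_n$. On $S_n$, $|\nabla\bar E|\lesssim\La^{-3}(A_n^\perp)^{-2}$.
\item[(c)] $\|\bar E\|_{C^2}$, $\|\bar f_n\|_{C^1}$, $\|\bar f_B/\eta\|_{C^1}$, and the Jacobian matrices of the flow along the supports between any two times, are at most $\la^C$.
\item[(d)] At $\pm T_1$, $\bar f$ is as in Proposition \textup{\ref{accel}(i), (ii)}. There is no dust, and the charge and intensity of the beam are multiplied by $\eta$.
\item[(e)] For $|x|\geq R$, $|E^\Theta-E^0|\leq\la^C\theta$ and $|\ell^k\p_t^k\nabla^\beta E^0|\lesssim|x|^{-|\beta|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See section \ref{key}.
\end{proof}

\subsection{Light beams}
Let $\delta=\la^{-K_1}$ with $K_1$ large, and take $K=2K_1$. For a large fixed $C'$, put
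\[
|e|_*=\la^{-C'}\sup_\Omega|e|+\sup_n\sup_{S_n\cap\Omega}A_n^\perp|e|.
\]
Let $f_n$ and $f_B$ have the same data as $\bar f_n$ and $\bar f_B$, and let them be transported by $\bar E+e$ and $\cF$. Assume
\be\label{eset}
|e|_*\leq\delta,\qquad|\nabla e|\leq\delta^{1/2},\qquad|\cF|+|\nabla\cF|\leq\delta^2.
\ee

\begin{lemma}\label{response}
Under \textup{(\ref{eset})}, property \textup{(d)} persists, $\|f\|_{W^{1,\infty}}\leq\la^C$, and
\[
|f_B-\bar f_B|\leq\eta\la^C\delta,\qquad|\nabla E[f-\bar f]|\leq\la^C\delta,\qquad\Big|\sum E[f_n-\bar f_n]\Big|_*\leq\delta/4.
\]
\end{lemma}
\begin{proof}
By (c) and variation of constants, trajectories move by at most $\la^C\delta$, and Jacobian matrices by at most $\la^C\delta^{1/2}$. With (\ref{loglip}), this gives all claims but the last. It also preserves the density bounds in (b).

By (b), $\int A_n^\perp|\nabla\bar E|\,dt=o(1)$ along packet $n$. So its particles move by $\lesssim\delta A_n^\perp\log\la$. By Lemma \ref{coulomb}, a near packet changes the field on $S_n$ by $\lesssim\delta\La\log^2\la/(A_n^\perp A_n^\parallel)$. A far packet $n'$ changes it by $\lesssim\delta\La\log\la\,|Z_{n'}-Z_n|^{-2}$. By Lemma \ref{geom}, the sum is $\lesssim\delta\La^{-3}\log^2\la/A_n^\perp$. The first part of the norm is small by the choice of $C'$.
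\end{proof}

Take $\Theta=0$ and $\eta=\la^{-C}$ small. By Lemma \ref{response}, the map $e\mapsto E[f]-\bar E$ preserves (\ref{eset}). So there is robustly an exact solution on $[-T_1,T_1]$ with property (d). We fix $K_1$ for this solution and call it a \textit{launcher}.

\subsection{Proof of Proposition \ref{accel}}
Now let $\eta=1$. We choose $V$ first, and then a new, much larger $K_1$. We will add launchers whose total field $H$ satisfies
\be\label{goal}
|E[f_B-\bar f_B]+H+\nabla\Theta|\leq\la^{-12}\delta,\qquad|\nabla H|\leq\la^C\delta\qquad\text{on }\Omega,
\ee
where $\Theta$ obeys (\ref{theta}) with $\theta=\la^C\delta$. Since $A_n^\perp\lesssim\la^{10}$, the map $e\mapsto E[f]+H-\bar E$ then preserves (\ref{eset}). The unknowns are $e$, $\Theta$, the coefficients $c_{\xi\nu}$ below, the unknowns of the launchers, and the fields bounded in Step 3.

\textit{Step 1: streams.} The charge and current of $f_B-\bar f_B$ are at most $\la^C\delta$. So its potential is $C^{1,1/2}$ in $x$ and Lipschitz in $t$, with norms at most $\la^C\delta$. Its gradient is therefore H\"older continuous in $(t,x)$. Up to $\la^{-13}\delta$ on $\Omega$, it is the gradient of a sum of at most $\la^C$ waves
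\[
\mathrm{Re}\big(c_{\xi\nu}e^{i(\xi\cdot x+\nu t)}\big),\qquad\la^{-C}\leq|\xi|\leq\la^C,\quad|\nu|\leq\la^C,\quad|c_{\xi\nu}|\leq\la^C\delta.
\]
For instance, take a Fej\'er mean of a periodic extension.

For each wave choose $w$ with $|w|=V$ and $\xi\cdot w=-\nu$. The wave is then a function of $x-tw$. Let $\mathcal T$ be a centered box with half length $2VT_1$ along $w$ and half width $3R$. Let $\chi$ be a cutoff in $\mathcal T$ with $\chi(x-tw)=1$ on $\Omega$. Put
\[
\sigma=\delta_1\mathbf 1_{\mathcal T}+\Delta\big(\chi\,\mathrm{Re}(c_{\xi\nu}e^{i\xi\cdot x})\big),
\]
where $\delta_1=\la^C\delta$ is chosen so that $\sigma\sim\delta_1$ on $\mathcal T$. On $\Omega$, the potential of the stream $\sigma(x-tw)$ is that of the uniform box minus the wave. Let $\Theta_1$ be the potential of all the uniform boxes. It obeys (\ref{theta}), since $\Omega$ stays far from their faces. So far, no exponent $C$ depends on $V$.

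\textit{Step 2: launchers.} At time $t_0=-4T_1$, each stream is at distance at least $2VT_1$. Use launchers with parameter $V^{10/9}$ in place of $\la$, and with unit of velocity $\sim V^{-1/9}$, so that their beams have speed $V$. Their slow clouds then have speeds $o(1)$. Their beams have a spread $u'$ with $V^{-17/18}\lesssim u'\leq V^{-9/10}$.

Cut each stream into cubes of side $\sim r:=u'T_1$. In each cube put one launcher, centered at time $t_0$ and aimed along $w$. Choose its unit of length so that its beam has the charge of the cube. We place the centers of all launchers at least $\la^{-C}$ apart. Their sizes, durations, charges and intensities are at most $\la^C\delta$, and at least $\la^{-C}\delta$.

\textit{Step 3: transport.} A launcher feels a field of size at most $\la^C$ in $W^{1,\infty}$ from everything else. In its own units this is at most $\la^C\delta$. So it is an admissible perturbation if $K_1$ is large.

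For $|t|\geq T_1$, the main clouds have intensity at most $\la^3$. They produce $|E|\lesssim\la^3t^{-2}$ and $|\nabla E|\lesssim\la^3|t|^{-3}\log\la$. Hence $\int|E|=o(u)$ and $\int|t||\nabla E|=o(1)$ on this range. The same computation applies to the own field of each launcher after it has fired, and before.

On any other component, the launchers produce at most $\la^C\delta$ in $W^{1,\infty}$. Indeed each of them is at distance at least $\la^{-C}$, or has age at least $\la^{-C}$.

For $|t|\leq10T_1$, the slow clouds of the launchers are at distance at least $VT_1$ from the main system. Their beams cross it with speed $V$. On both, the main field gives $\int(|E|+T_1|\nabla E|)\,dt\leq\la^C/V$, with $C$ independent of $V$. For large $V$ this is $o(u')$.

By Lemma \ref{cloud}, all clouds remain clouds up to $|t|=T$, if $\cF$ is small enough. For $T$ large, we may count all ages from $t=0$.

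\textit{Step 4: the field on $\Omega$.} For $|t|\leq T_1$, each launched beam has density $\lesssim\delta_1$, and lies within $Cr$ of the moving cube that it replaces. By Lemma \ref{coulomb}, replacing the streams by the beams changes the field by $\lesssim\la^C\delta r\log\la$, with $C$ independent of $V$. This is at most $\la^{-13}\delta$ for large $V$.

It remains to treat the slow clouds of the launchers. Start their particles from their actual states at $-T_1$, and move them by $E^0$. Let $\Theta_2$ be the resulting potential. By (e), these trajectories satisfy $|\ell^k\p_t^kY|\lesssim T_1$ for $k\geq1$. So $\Theta_2$ obeys (\ref{theta}) with $\theta=\la^C\delta$.

By (a), (e) and Lemma \ref{response}, the true field on these particles is $E^0+O(\la^C\delta)$. Their charge is also at most $\la^C\delta$. So their true field on $\Omega$ is $-\nabla\Theta_2+O(\la^C\delta^2)$. With $\Theta=\Theta_1+\Theta_2$ we obtain (\ref{goal}).

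The launched beams form the dust. The other clouds of the launchers join the slow clouds. Their total intensity is $\la^C\delta\leq V^{-100}$. \qed

\section{Proof of Lemma \ref{approx}}\label{key}

\subsection{The ideal beam}
Let $\vartheta(t)=\int_0^t\sqrt\Phi/\ell$, and set
\[
r_{1,2}=\ell\exp\big(\pm\cos\vartheta-\tfrac18\cos2\vartheta\big),\qquad r_3=b.
\]
At the ends of $I$, all $\dot r_j$ are $O(b^{-1/2})$. We correct the $r_j$ near the ends so that $\dot r_j(0)=-u_-$ and $\dot r_j(t_+)=u_+$. The corrections have slopes $O(u_\pm)$. They live on the time scale $\ell/\sqrt\Phi$ for $j=1,2$, and on a small multiple of $b/u_\pm$ for $j=3$.

Put $q_j=\ddot r_j/r_j$. By (\ref{slow}),
\be\label{q}
|q_{1,2}|\lesssim\frac\Phi{\ell^2},\qquad q_1+q_2=\frac\Phi{\ell^2}\big(1+\tfrac18\sin^22\vartheta+o(1)\big),\qquad|q_3|\lesssim\La^{-1/2}\frac\Phi{b^2}.
\ee
Each $\ell\p_t$ gains a factor $\sqrt\Phi$ in these bounds. Thus the beam stays confined although $q_1+q_2>0$, which is the sign produced by positive charge.

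On the \textit{channel} $\Sigma=\{t\in I,\ |x_\perp|\leq\ell,\ |x_3-Z|\leq b\}$, we want the total potential to be
\[
\phi^0=-\dot U(x_3-Z)-\tfrac12\big(q_1x_1^2+q_2x_2^2+q_3(x_3-Z)^2\big),
\]
up to a function of $t$. This potential has the trajectories
\[
X_j=Z\delta_{j3}+r_j(t)\Big(p_j+\la^{-6}w_j\int_0^tr_j^{-2}\Big).
\]
For $t\in I$, the beam consists of these, with charge $\eta\,n(p)n(w)\,dp\,dw$. Here $n$ is a smooth probability density on $B_{1/20}$. The beam stays in the inner half of $\Sigma$. Outside $I$, we continue the trajectories as straight lines plus an unknown displacement $\Xi_B(t;p,w)$.

\subsection{Estimates for the packets}
Packet $n$ has the data $\Phi_n\ell_n^{-2}g_n(y,v)$ at time $t_n$, where $x=Z_ne_3+A_n(t_n)y$. Its charge is $\La\int g_n$. Its trajectories are
\[
X_n=Z_ne_3+A_n(t_n)y+(t-t_n)v+\Xi_n(t;y,v),
\]
with labels in the convex set $|y_\perp|\leq100\La$, $|y_3|\leq3$, $|v_\perp|\leq2\La$, $|v_3|\leq2$. We use the following conventions, for derivatives of all orders and uniformly in $n$.
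\begin{itemize}
\item $g=O(\omega)$ means that each Schwartz seminorm of $g_n$ is $\lesssim\omega$.
\item $\Xi=O(\omega)$ means that $|A_n^{-1}\ell^k\p_t^k\p^\beta_{y,v}\Xi_n|\lesssim\omega\La^{-1}\langle v\rangle^k$ and $|A_B^{-1}\p^\beta_{p,w}\Xi_B|\lesssim\omega$.
\item A potential $h$ on $\Sigma$ is always normalized to vanish at $x=Ze_3$. Then $h=O(\omega)$ means that $|\ell^{k+|\beta|}b^j\p_t^k\p_\perp^\beta\p_3^jh|\lesssim\omega\Phi$.
\end{itemize}
Let $E(\Xi,g)$ be the Coulomb field of the packets and the beam. Let $\mathcal N(\Xi,g)$ be the displacement obtained by integrating $E(\Xi,g)-\nabla\Theta$ twice along the trajectories, from $t_n$ or from the end of $I$. Let $\Pi(\Xi,g)$ be the potential of the packets on $\Sigma$. It is linear in $g$.

\begin{lemma}\label{packets}
Let $\Xi=O(\La^{-1/3})$, $g=O(1)$ and $\varepsilon=\La^{-1/2}\log\la$. Then $\mathcal N=O(\varepsilon)$. A change $O(\omega)$ of $(\Xi,g)$ changes $\mathcal N$ by $O(\varepsilon\omega)$. A change $O(\omega)$ of $\Xi$ changes $\Pi$ by $O(\varepsilon\omega)$.
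\end{lemma}
\begin{proof}
For $\pm(t-t_n)\geq0$, use $y\mp v$ and $v$ as labels. With the first fixed, $v\mapsto A_n^{-1}X_n$ is close to a translation. So the density is $\La/\det A_n$ times a function of $A_n^{-1}(x-Z_ne_3)$ that is bounded in the Schwartz class. The same holds after applying $\ell^k\p_t^k$, since $\ell\lesssim A_n^\perp$ and $g_n$ absorbs powers of $\langle v\rangle$.

Hence, with all derivatives $A_n\nabla$ and $\ell\p_t$, the field of the packet is $\lesssim\La/(A_n^\perp A_n^\parallel)$, and its potential is $\lesssim\La\log\la/A_n^\parallel$. On a far body the field is $\lesssim\La\,\mathrm{dist}^{-2}$, with all derivatives scaled to that body. The beam obeys the same bounds with $\eta$ in place of $\La$.

Let $\|E\|$ denote any scaled derivative of $E-\nabla\Theta$ on a body. By Lemma \ref{geom},
\be\label{En}
\|E\|\lesssim\La^{-3}/A_n^\perp\qquad\text{on }S_n.
\ee
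On the beam outside $I$, with $s=\operatorname{dist}(t,I)$ and the parameters taken at the nearest end,
\be\label{EB}
\|E\|\lesssim\frac1{(\ell+u_\pm s)(b+u_\pm s)}+\frac\Phi\ell\mathbf 1_{s\leq2\La^{1/2}\ell}+\frac{\La^{-3}}{b+Us}.
\ee
The time integral of (\ref{En}) is $\lesssim\La^{-3}\log\la$. That of (\ref{EB}) is $\lesssim\varepsilon u_\pm$, because $u_\pm^2b=\La^{1/2}$, $b\geq\La^4$ and $u_\pm U\geq1$.

Since $|t-t_n|\leq A_n$ and $u_\pm s\leq A_B$, these integrals bound $\mathcal N$, its label derivatives, and its first time derivative. Higher time derivatives follow from $\ddot{\mathcal N}=E-\nabla\Theta$ and (\ref{En}). So $\mathcal N=O(\varepsilon)$.

On $\Sigma$, the near packets give a potential $\lesssim\Phi\log\la$. By (\ref{far}), the far ones give a variation $\lesssim\Phi$.

For the differences, join the two arguments by a segment and differentiate in its parameter. In the estimates above, this acts like one more scaled derivative. It brings a factor $\omega$, or $\omega/\La$ when it falls on $\Xi_n$.
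\end{proof}

\subsection{The background and the control}
For packet $n$, let $s=(t-t_n)/\ell_n$, $\tilde v=(v_1,v_2,v_3/U_n)$ and $\Delta_n=\p_{y_1}^2+\p_{y_2}^2+U_n^{-2}\p_{y_3}^2$. A free packet with data $-\Delta_n\psi$ has the potential
\be\label{free}
\Phi_n\int\psi(y-s\tilde v,v)\,dv.
\ee
If $\psi$ is supported in $|y_3|\leq3$, $|v_3|\leq2$, this potential meets $\Sigma$ only where $|s|\leq5$ and $|y_\perp|\leq2$. There $|y_\perp-sv_\perp|<\frac34\varrho$, with $\varrho:=10\langle v_\perp\rangle$. Let
\[
\mathcal D=\{|y_\perp|\leq2\varrho,\ |y_3|\leq2,\ |v_3|\leq1\}.
\]
All data below are finally multiplied by $\zeta(|v_\perp|/\La)$. This preserves positivity and costs $O(\la^{-N})$ for every $N$. We suppress it.

\begin{lemma}\label{background}
Let $\nu$ be a radial Schwartz probability density on $\R^2$. There are data $0\leq g[\nu]=O(1)$ with $g[\nu]\gtrsim\nu(v_\perp)$ on $\mathcal D$ and $\Pi(0,g[\nu])=\phi^0+O(\La^{-1/2})$.
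\end{lemma}
\begin{proof}
Let $Q_j$ be the value of $\ell^2q_j/\Phi$ at the point of $I$ nearest to $t_n$. Identify $y_\perp$ and $v_\perp$ with complex numbers, and put
\[
\psi=\nu(v_\perp)\,\zeta(|y_\perp|/\varrho)\Big[-\tfrac12(Q_1y_1^2+Q_2y_2^2)+c_Q\,\mathrm{Re}(\bar v_\perp^2y_\perp^2)\Big],\qquad c_Q=\frac{Q_1+Q_2}4\,\frac{\int\nu|v|^2}{\int\nu|v|^4}.
\]
For $|s|\leq5$ and $|y_\perp|\leq2$, the terms in $s$ cancel, and
\be\label{quad}
\int\psi(y_\perp-sv_\perp,v_\perp)\,dv_\perp=-\tfrac12(Q_1y_1^2+Q_2y_2^2).
\ee
Choose $0\leq\chi\in C_c^\infty(-3,3)$, positive on $[-2,2]$, whose integer translates sum to $1$. Let $n_1$ be a smooth probability density on $[-2,2]$, positive on $[-1,1]$. Define
\[
g_n[\nu]=\chi(y_3)\,n_1(v_3)\Big[-\Delta_\perp\psi+A\langle v_\perp\rangle^2\nu(v_\perp)\,\zeta_1(|y_\perp|/\varrho)\Big].
\]
For $|y_\perp|\leq\varrho$ we have $-\Delta_\perp\psi=(Q_1+Q_2)\nu\geq\nu/2$, by (\ref{q}). Elsewhere the second term dominates if $A$ is large. This gives the lower bounds.

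To compute the potential near a given time, number the packets from the one focusing at that time. By (\ref{far}), those with $|n|>\La^{1/2}$ contribute $O(\La^{-1/2})$. In the others, we freeze $\ell,b,U$, make the $t_n$ and $Z_n$ equally spaced, and put $v_3=0$. By (\ref{slow}) and $U\geq\La^2$, this costs $O(\La^{-3/2}\log\la)$ per packet.

The density of packet $n$ is now $\chi(y_3-n)(\sigma_*-\Delta_\perp\Psi_n)$. Here $\sigma_*(y_\perp)$ is the radial term at age zero. The function $\Psi_n$ is the sum of the integral in (\ref{quad}) and the planar potential of a radial density of total charge zero. It therefore decays rapidly on the scale $\langle n\rangle$. A translated annulus has the same constant potential in its hole. So $\Psi_n$ equals (\ref{quad}) wherever the packet meets $\Sigma$.

The terms with $\sigma_*$ add up to a uniform hollow tube of length $\sim\La^{1/2}$. Its potential in the hole varies by $O(\La^{-1/2})$. The other terms have potential $\sum\chi(y_3-n)\Psi_n$, up to the potential of $U^{-2}\sum\chi''(y_3-n)\Psi_n$. That error is $O(U^{-2}\La^{3/2}\log^2\la)$.

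Finally, the $Q_j$ vary by $O(\sqrt\Phi)$ per step. The terms of $\phi^0$ with $\dot U$ and $q_3$ are $O(\La^{-1/2})$.
\end{proof}

\begin{lemma}\label{control}
There is a linear map $\mathcal R$ from potentials on $\Sigma$ to signed data supported in $\mathcal D$, such that $\Pi(0,\mathcal Rh)=h$. If $h=O(\omega)$, then $\mathcal Rh=O(\omega)$.
\end{lemma}
\begin{proof}
Use an extension operator and a partition of unity in $x_3$ to write $h=\sum\Phi_nH_n(s,y)$ on $\Sigma$. Here $H_n$ is supported in $|s|\leq3$, $|y_\perp|\leq2$, $|y_3|\leq1$, and all its derivatives are $\lesssim\omega$. For $|v_2|,|v_3|\leq1$ and $|y_1|\leq\pi$, expand
\[
H_n(s,y_1,y_2+s\tilde v_2,y_3+s\tilde v_3)=\sum_{k\in\Z+\frac12}\int\widehat H(\xi,k;y_2,y_3,v_2,v_3)\,e^{i(ky_1+\xi s)}\,d\xi.
\]
With a smooth probability density $n_2$ on $[-1,1]$, put
\[
\psi=n_2(v_2)\,n_2(v_3)\,\zeta(|y_1|/\varrho)\sum_k|k|\,\widehat H(-kv_1,k;y_2,y_3,v_2,v_3)\,e^{iky_1}.
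\]
Since $|k|\geq1/2$, $\psi$ decays rapidly in $v_1$, so $\psi=O(\omega)$. The substitution $\xi=-kv_1$ shows that (\ref{free}) equals $\Phi_nH_n$ on $\Sigma$. Take $(\mathcal Rh)_n=-\Delta_n\psi$.
\end{proof}

\subsection{The iteration}
Let $\phi_B$ be the potential of the ideal beam on $\Sigma$. It is $O(\La^{-1}\log\la)$. Fix a radial density $\nu_0$, and start from $\Xi^0=0$ and $g^0=g[\nu_0]$. Let $\omega_i=\La^{-(i+1)/3}$, and define
\[
h^i=\phi^0-\phi_B-\Theta-\Pi(\Xi^i,g^i),\qquad\Xi^{i+1}=\mathcal N(\Xi^i,g^i),\qquad g^{i+1}=g^i+\mathcal Rh^i+C_i\omega_i\big(g[\nu_{i+1}]-g[\nu_0]\big).
\]
We claim that $h^i=O(\omega_i)$ and $\Xi^{i+1}-\Xi^i=O(\omega_i)$. For $i=0$ this follows from Lemmas \ref{packets} and \ref{background}.

Suppose it holds up to $i$. The functions $\mathcal Rh^i/\omega_i$ form a bounded set in the Schwartz class, uniformly in $n$, $\la$, $\eta$ and $\Theta$. Such a set has a Schwartz majorant. So we can fix $\nu_{i+1}$ and $C_i$ with
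\[
\mathcal Rh^i+C_i\omega_i\,g[\nu_{i+1}]\geq0.
\]
Since $\sum_{j\leq i}C_j\omega_j<1$ for large $\la$, it follows that $g^{i+1}\geq0$.

We have $g^{i+1}-g^i=O(\omega_i)$. By Lemmas \ref{background} and \ref{control},
\[
\Pi(0,g^{i+1}-g^i)=h^i+O(\La^{-1/2}\omega_i).
\]
By Lemma \ref{packets}, $h^{i+1}$ and $\Xi^{i+2}-\Xi^{i+1}$ are $O(\varepsilon\omega_i)=O(\omega_{i+1})$. This proves the claim.

We stop at a large $i$ depending on $K$. Set $E^\Theta=E(\Xi^i,g^i)$, and let $\bar f$ be transported exactly by $\bar E$. We now check (a)--(e).

By (\ref{En}), (\ref{EB}) and Gronwall's inequality, the linearized flow of $\bar E$ is polynomially bounded along the packets, and along the beam outside $I$. On $\Sigma$, the potential of $\bar E$ is $\phi^0-h^i$. The linearized flow of $\phi^0$ is spanned by $r_j$ and $r_j\int r_j^{-2}$, which are polynomially bounded. This gives (c).

It also shows that the exact trajectories are within $\la^C\omega_i$ of the approximate ones, in $C^2$ of the labels. This gives (a). Property (b) is contained in the proof of Lemma \ref{packets}.

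At $\pm T_1$, the frames are $(1+o(1))T_1\mathrm{Id}$ for the packets and $(1+o(1))u_\pm T_1\mathrm{Id}$ for the beam. By the integrals of (\ref{En}) and (\ref{EB}), the following sheets are coherent. For the packets, fix $y$ and take $a=v$. For the beam, fix $w$ and take $a=\pm u_\pm p$.

The packets have speeds $\lesssim\La$ and total intensity $\lesssim\la^2\La^5$. The incoming beam has speed $\sim\La^2$ and intensity at most $\La^6$. The outgoing beam has velocities $U_+e_3+O(u)$ and intensity $\lesssim\eta u^{-3}$. This is (d).

Finally, $\nu_i$ and $C_i$ do not depend on $\Theta$. So each of the finitely many iterates is continuous in $\Theta$, and changes by $O(\la^C\theta)$ when $\Theta$ is replaced by $0$. All sources lie in $B_{R/2}$, so the bound for $E^0$ follows by differentiating the Coulomb kernel. This is (e). \qed

\end{document}
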